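\documentclass{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,parskip}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\Nb}{\mathcal{N}}
\newcommand{\Gd}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\diam}{diam}
\title{\textbf{Invertibility and differentiability of the heat flow\\ transport map for rough measures}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent The Langevin map, also called the Kim--Milman or probability flow map, pushes the Gaussian measure onto a measure $\mu$ on $\R^d$ by reversing the heat flow. We study it without smoothness or convexity assumptions on $\mu$. We prove that it is almost everywhere invertible whenever $\mu$ vanishes on sets of dimension at most $d-1$, which is the hypothesis of the Brenier--McCann theorem. In the critical dimension, invertibility is equivalent to pure unrectifiability. If $\mu$ is $k$-rectifiable, and in particular if it has an arbitrary density, the map is approximately differentiable almost everywhere, with rank $k$. The law of the noise given the sample is then a contraction of the $(d-k)$-dimensional Gaussian. For continuous positive densities, the map is a homeomorphism of class $W^{1,q}_{loc}$ for every finite $q$.
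\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Context}

\paragraph*{Optimal transport with rough data}
The regularity theory of optimal transport is built on results that ask very little of the measures. The optimal map between two measures vanishing on sets of dimension at most $d-1$ is almost everywhere invertible (Brenier, 1991; McCann, 1995). It is differentiable almost everywhere by Alexandrov's theorem, and between two densities it solves the Jacobian equation (McCann, 1997). For continuous positive densities it has interior $W^{1,q}$ estimates for every finite $q$ (Caffarelli, 1990). Schauder estimates form the last layer. All of this relies on the convexity of the potential.

\paragraph*{Transport maps from heat flows}
Let $\mu$ be a probability measure on $\R^d$ with finite second moment, and let $Y\sim\mu$ and $G\sim\gamma_d$ be independent, with $\gamma_d$ the standard Gaussian. For $t\in[0,1)$ consider
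\begin{equation}\label{eq:flow}
\partial_t\Phi_t=V(t,\Phi_t),\qquad \Phi_0(z)=z,\qquad V(t,x)=\frac{\E[Y\mid tY+\sqrt{1-t^2}\,G=x]-tx}{1-t^2}.
\end{equation}
The \emph{Langevin map} $T=\lim_{t\to1}\Phi_t$ pushes $\gamma_d$ onto $\mu$. It was introduced by Kim and Milman (2012), and \eqref{eq:flow} is the probability flow equation of diffusion models (Song et al., 2021). Lipschitz bounds are known for log-concave measures and various perturbations of them (Mikulincer and Shenfeld, 2023; Fathi et al., 2024; St\'ephanovitch, 2026).

St\'ephanovitch (2024), which is our starting point, proposed to carry the regularity theory of optimal transport over to $T$, and obtained its last layer. If $\mu=e^a\gamma_d$ and $a$ is $\beta$-H\"older with an additional logarithmic modulus, then $\nabla T$ is $\beta$-H\"older. A Lusin-type version is proved there for a class of densities on the ball. Higher regularity for related constructions is studied by Chaintron and Picco (2026).

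For rough measures, only existence and stability results appear to be known. Wan et al.\ (2025) prove convergence of the flow under geometric assumptions on the support, and Chewi et al.\ (2026) prove that $T$ exists whenever the second moment is finite. To our knowledge it has remained unknown whether $T$ is invertible or differentiable for a general density. Both properties are used in practice, to encode data and to compute likelihoods.

The difficulty is that $T$ has no convex potential, and the available regularity proofs integrate a bound on $\nabla V$ in time. For a continuous positive density one only knows that $\nabla V=o((1-t)^{-1})$. This is not enough for the Cauchy--Lipschitz theory, nor for the theory of DiPerna and Lions (1989) and Ambrosio (2004).

\subsection{Contributions}

\subsubsection*{1. Invertibility (Theorem \ref{th:inv})}
We prove the analogue of the Brenier--McCann theorem. For an arbitrary measure, we show that $T$ can lose information only at points where a Jones-type square function of $\mu$ is finite. In dimension $d-1$ this characterizes rectifiability.

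\subsubsection*{2. Differentiability (Theorems \ref{th:diff} and \ref{th:sob})}
We prove analogues of Alexandrov's theorem, of the almost everywhere Jacobian equation and of Caffarelli's Sobolev regularity. The first two hold on every rectifiable part of $\mu$, in any codimension, and we also identify the conditional law of the noise there. The proofs use square integrability of the oscillations of $\nabla V$ in place of integrability.

\subsubsection*{3. Applications (Corollaries \ref{co:enc} and \ref{co:lsi})}
We justify encoding and the likelihood formula for all densities, and obtain a log-Sobolev inequality for the noise conditioned on the sample.

\subsection{Organization of the paper}
Section \ref{sec:main} states the results and rewrites \eqref{eq:flow} as an expanding flow. Section \ref{sec:inv} treats invertibility, Section \ref{sec:diff} differentiability, and Section \ref{sec:app} the applications. The appendix contains one estimate from geometric measure theory.

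\section{Preliminaries and main results}\label{sec:main}

\subsection{Rectifiability and approximate differentiability}
We write $\Ha^k$ for Hausdorff measure. A set is \emph{$k$-rectifiable} if countably many $k$-dimensional Lipschitz graphs cover it up to an $\Ha^k$-null set. A measure is $k$-rectifiable if it has the form $p\,\Ha^k|_M$ with $M$ such a set. A set of $\sigma$-finite $\Ha^k$ measure splits, uniquely up to null sets, into a rectifiable part and a purely unrectifiable part. We use Mattila (1995) for these facts and for the standard density theorems. Set
\[
I_k(x,r)=\inf_L\int_{B(x,r)}\frac{\dist(y,L)^2}{r^2}\,d\mu(y),\qquad \beta_k(x,r)^2=r^{-k}I_k(x,r),
\]
where $L$ ranges over affine $k$-planes.

A measurable map is \emph{approximately differentiable} almost everywhere on a set if and only if, up to a null set, this set is a countable union of measurable sets on each of which the map agrees with a $C^1$ map. Sobolev maps have this property. For a linear map of rank at most $k$, $\Jac_k$ is the product of its $k$ largest singular values.

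\subsection{Additional notation}
Throughout, $\mu$ has finite second moment and $T$ is its Langevin map. We also write $\gamma_d$ for the Gaussian density. Expectations of functions of the flow are taken for $z\sim\gamma_d$. Constants $c,C>0$ may change from line to line.

Let $\nu_x$ be the conditional law of $z$ given $T(z)=x$, and let
\[
E=\{x:\ \nu_x\text{ is not a Dirac mass}\}.
\]
We call $T$ \emph{invertible} if $\mu(E)=0$. Equivalently, there is a Borel map $S$ with $S\circ T=\mathrm{Id}$ $\gamma_d$-a.e.\ and $T\circ S=\mathrm{Id}$ $\mu$-a.e.

\subsection{Main results}

\begin{theorem}\label{th:inv}
Let $\mu$ be a probability measure on $\R^d$ with finite second moment.
\begin{enumerate}
\item[(i)] Up to a $\mu$-null set, $E$ has Hausdorff dimension at most $d-1$. In particular, $T$ is invertible if $\mu$ vanishes on Borel sets of dimension at most $d-1$.
\item[(ii)] For every $s>0$ and $\mu$-a.e.\ $x\in E$,
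\begin{equation}\label{eq:jones}
\int_0^1\frac{I_{d-1}(x,r)}{\sup_{\Lambda\ge1}\Lambda^{-s}\mu(B(x,\Lambda r))}\,\frac{dr}{r}<\infty .
\end{equation}
\item[(iii)] Let $d\geq2$, and suppose that $\mu=p\,\Ha^{d-1}$ on a Borel set $M$ of $\sigma$-finite $\Ha^{d-1}$ measure. Then $E\cap M$ is the rectifiable part of $M$, up to a $\mu$-null set. Hence, if $\mu(M)=1$, the map $T$ is invertible if and only if $\mu$ vanishes on $(d-1)$-rectifiable sets.
\end{enumerate}
\end{theorem}

Part (iii) shows that the exponent in (i) is sharp. The threshold differs from that of the Brenier map, which is governed by graphs of differences of convex functions (Gigli, 2011).

If $\mu$ is doubling and $s$ is large, the denominator in \eqref{eq:jones} is comparable to $\mu(B(x,r))$. So $T$ is invertible for every doubling measure that is uniformly non-flat. This includes the natural measures on the four-corner Cantor sets of the plane, whose dimension can be arbitrarily small.

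\begin{theorem}\label{th:diff}
Let $1\le k\le d$, and let $M$ be a $k$-rectifiable Borel set on which $\mu=p\,\Ha^k$ with $p>0$. Nothing is assumed on $\mu$ outside $M$.
\begin{enumerate}
\item[(i)] At almost every $z\in T^{-1}(M)$, the map $T$ is approximately differentiable, $\nabla T(z)$ has rank $k$, and $\nabla\Phi_t(z)\to\nabla T(z)$ as $t\to1$.
\item[(ii)] For $\mu$-a.e.\ $x\in M$, the measure $\nu_x$ is carried by a $(d-k)$-rectifiable set, on which
\[
d\nu_x(z)=\frac{\gamma_d(z)}{p(x)\Jac_k\nabla T(z)}\,d\Ha^{d-k}(z).
\]
In particular, if $\mu$ has a density $p$ on $\R^d$, then $p(T)\det\nabla T=\gamma_d$ almost everywhere.
\item[(iii)] For $\mu$-a.e.\ $x\in M$, the law of $(\Phi_t(z)-tx)/\sqrt{1-t^2}$ under $\nu_x$ converges to the standard Gaussian on the normal space of $M$ at $x$. Moreover, $\nu_x$ is the image of $\gamma_{d-k}$ under a $1$-Lipschitz map.
\end{enumerate}
\end{theorem}

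By (i), the map $T$ of any density agrees with a $C^1$ map outside a set of arbitrarily small Gaussian measure. Continuity of the density gives more.

\begin{theorem}\label{th:sob}
Suppose that $\mu$ has a continuous positive density on an open set $\Omega$. There is an open set $U$ with $\gamma_d(U)=\mu(\Omega)$ such that $T:U\to\Omega$ is a homeomorphism. For every $q<\infty$, we have $T\in W^{1,q}_{loc}(U)$ and $T^{-1}\in W^{1,q}_{loc}(\Omega)$.
\end{theorem}

One cannot take $q=\infty$, since some continuous densities are not Jacobians of bi-Lipschitz maps (Burago and Kleiner, 1998).

\subsection{The Langevin map as an expanding flow}
From now on $\lambda=e^\tau$ with $\tau\in\R$. Let $\rho_\tau$ be the density of $\lambda Y+G$, and let $\pi_{\tau,w}$ be the law of $\lambda Y$ given $\lambda Y+G=w$. Denote its mean by $b_\tau(w)$ and its covariance by $\Sigma_\tau(w)$, with eigenvalues $\sigma_1\ge\dots\ge\sigma_d\geq0$. We have
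\[
u:=-\nabla\log\rho=w-b=\E[G\mid\lambda Y+G=w],\qquad \nabla b=\Sigma,\qquad \partial_\tau\rho+\operatorname{div}(\rho b)=0 .
\]
With $\lambda=t/\sqrt{1-t^2}$ and $N_\tau=\Phi_t/\sqrt{1-t^2}$, equation \eqref{eq:flow} becomes
\[
\partial_\tau N_\tau=b_\tau(N_\tau),\qquad N_{-\infty}(z)=z .
\]
We also set $X_\tau=N_\tau/\lambda=\Phi_t/t$ and $v=\Sigma u-\nabla\tr\Sigma$.

\begin{lemma}\label{le:basic}
Each $N_\tau$ is a smooth diffeomorphism, and $\rho_\tau(N_\tau)\det\nabla N_\tau=\gamma_d$. Moreover:
\begin{enumerate}
\item[(a)] $|N_\tau(z)-N_\tau(z')|$ and $\nabla N_\tau(z)^\top\nabla N_\tau(z)$ are nondecreasing in $\tau$.
\item[(b)] $X_\tau\to T$ a.e., $T_\#\gamma_d=\mu$, and $W_\tau:=N_\tau-\lambda T$ satisfies $\E|W_\tau|^2\le d$.
\item[(c)] With $D=\partial_\tau+b\cdot\nabla$,
\begin{equation}\label{eq:material}
D\log\rho=-\tr\Sigma,\qquad Du=-v,\qquad Db=b+v,\qquad D\Sigma=\Sigma-\Sigma^2+\nabla v .
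\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
In the variable $\lambda$ the velocity is $\E[Y\mid\lambda Y+G=w]$. It is continuous up to $\lambda=0$, together with its spatial derivatives, so the flow is defined for small $\lambda$. Jensen's inequality gives $e^{|u|^2/4}\le C/\rho$. Hence $b$ grows at most linearly, locally uniformly in $\tau$, and the flow is global. Since $\nabla b\succeq0$, we get (a), and there is no blow-up backward in time either. The continuity equation gives the Jacobian formula and the first identity in (c).

For (b), note that $\partial_\tau X_\tau=-e^{-\tau}u_\tau(N_\tau)$ and $\E|u_\tau(N_\tau)|^2\le d$, and apply Minkowski's inequality. The other identities in (c) follow by differentiating the first, using $\nabla Df=D\nabla f+\Sigma\nabla f$.
\end{proof}

Part (b) is the existence result mentioned in the introduction.

\section{Invertibility: proof of Theorem \ref{th:inv}}\label{sec:inv}

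\subsection{Non-injectivity forces flatness}
Define
\[
\varphi_\tau(w)=\inf_P\int\big(\dist(y,P)^2\wedge1\big)\,d\pi_{\tau,w}(y),\qquad
\omega(x)=\inf_z\int\big(|z-z'|^2\wedge1\big)\,d\nu_x(z'),
\]
where $P$ ranges over affine hyperplanes. Note that $0\leq\varphi\leq1$ and $E=\{\omega>0\}$.

\begin{proposition}\label{pr:flat}
For every $\mu$, $\displaystyle\int_\R\E\big[\omega(T)\,\varphi_\tau(N_\tau)\big]\,d\tau\le4d$.
\end{proposition}

\begin{proof}
Let $Z,Z'\sim\gamma_d$ have the same image under $T$ and be independent given this image. Set $w=N_\tau(Z)$ and $\delta=N_\tau(Z')-N_\tau(Z)$. Since $\delta=W_\tau(Z')-W_\tau(Z)$, we have $\E|\delta|^2\le4d$ for all $\tau$.

The measure $\pi_{\tau,w+\delta}$ has density $e^\ell$ with respect to $\pi_{\tau,w}$, where $\ell(y)=\delta\cdot y+\text{const}$. Therefore
\[
\partial_\tau|\delta|^2=2\delta\cdot\big(b(w+\delta)-b(w)\big)=2\int\ell\,(e^\ell-1)\,d\pi_{\tau,w}\ge\int(\ell^2\wedge1)\,d\pi_{\tau,w}.
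\]
If $\delta\ne0$, then $|\ell|$ is $|\delta|$ times the distance to a hyperplane, and $|\delta|\ge|Z-Z'|$ by Lemma \ref{le:basic}. So the right side is at least $(|Z-Z'|^2\wedge1)\,\varphi_\tau(N_\tau(Z))$. Integrate in $\tau$ and take expectations, first over $Z'$.
\end{proof}

\subsection{The dimension bound}
We use the entropy and error identities of the Gaussian channel (Guo et al., 2005), whose link with dimension appears in Wu and Verd\'u (2011).

The points where $\liminf_{r\to0}\log\mu(B(x,r))/\log r\le d-1$ form a set of Hausdorff dimension at most $d-1$. If (i) fails, there are thus $s>d-1$ and a bounded set $F$ with $\mu(F)>0$, on which $\omega\ge c$ and $\mu(B(x,r))\le Cr^s$ for all $r$. Let $\tilde\mu$ be $\mu$ conditioned on $F$, and mark its associated objects with a tilde. For a function $f(\tau)$, write $\langle f\rangle=\limsup_{L\to\infty}L^{-1}\int_0^Lf\,d\tau$.

\emph{Step 1: $\tilde\mu$ is flat at most scales.} By Proposition \ref{pr:flat}, $\langle\E[\one_F(T)\varphi_\tau(N_\tau)]\rangle=0$. The variables $N_\tau$ and $\lambda Y+G$ have the same law, and after division by $\lambda$ they converge to $T$ and $Y$ respectively. Hence, for bounded continuous $f$,
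\[
\E[f(T)\varphi_\tau(N_\tau)]-\E[f(Y)\varphi_\tau(\lambda Y+G)]\to0 .
\]
By approximation in $L^1(\mu)$ this also holds for $f=\one_F$. So $\langle\int\varphi\tilde\rho\rangle=0$.

Since $\tilde\mu\le\mu/\mu(F)$, we have $\tilde\varphi\tilde\rho\le\varphi\rho/\mu(F)$. Splitting according to whether $\tilde\rho\le\varepsilon\rho$ gives
\[
\int\tilde\varphi\tilde\rho\le\varepsilon+\frac{1}{\varepsilon\mu(F)}\int\varphi\tilde\rho .
\]
Thus $\langle\int\tilde\varphi\tilde\rho\rangle=0$.

Let $y,y'$ be independent with law $\tilde\pi_{\tau,w}$, and let $n$ be the unit normal of a nearly optimal hyperplane. Then $\tilde\sigma_d\le\frac12\E(n\cdot(y-y'))^2$. Use $a^2\le L^2(a^2\wedge1)+a^4/L^2$ for $L\geq1$, and recall that $w-y$ is standard Gaussian when $w\sim\tilde\rho$. We get $\int\tilde\sigma_d\tilde\rho\le CL^2\int\tilde\varphi\tilde\rho+CL^{-2}$. Therefore
\begin{equation}\label{eq:sigmad}
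\Big\langle\int\tilde\sigma_d\,\tilde\rho\Big\rangle=0 .
\end{equation}

\emph{Step 2: entropy growth.} We now work with $\tilde\mu$ only and drop the tildes. It has compact support, which justifies the integrations by parts below. Let $h=-\int\rho\log\rho$ and
\[
m=\int\rho\tr\Sigma=d-\int\rho|u|^2\in[0,d].
\]
By \eqref{eq:material}, $h'=m$. The two expressions for $m$ give
\[
m'=\int\rho\,\big(\tr(\Sigma-\Sigma^2)+\operatorname{div}v\big),\qquad m'=2\int\rho\,u\cdot v=2\int\rho\operatorname{div}v .
\]
Hence $m'=2\int\rho\tr(\Sigma-\Sigma^2)$.

Write each eigenvalue as $\sigma=(2\sigma-\sigma^2)-(\sigma-\sigma^2)$. The first term is at most $1$ and at most $2\sigma$. It follows that
\[
m\le d-1+2\int\sigma_d\,\rho-\tfrac12m' .
\]
Since $m$ is bounded, \eqref{eq:sigmad} yields $\limsup_{\tau\to\infty}h(\tau)/\tau\le d-1$. But every ball of radius $r$ has mass at most $Cr^s$, so $\rho_\tau\le C\lambda^{-s}$ and $h(\tau)\ge s\tau-C$. This contradiction proves (i). \qed

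\subsection{The square function}
Fix $s>0$ and put $A=s+d+3$. Let $F=\{\omega\ge c\}$ for some $c>0$, and let $\mathcal O_\tau=N_\tau(T^{-1}(F))$. Let $F'\subset F$ be a set on which $\mu(B(x,r)\setminus F)/\mu(B(x,r))\to0$ uniformly, and on which $\mu(B(x,r))\ge c'r^d$ for $r\le1$. Countably many such sets $F'$ cover $\mu$-almost all of $E$.

Call $(x,r)$ \emph{doubling} if $\mu(B(x,2^ir))\le2^{iA}\mu(B(x,r))$ for all $i\ge0$. Charging other scales to doubling ones is a standard device in the analysis of non-doubling measures.

\emph{Step 1: doubling scales.} We claim that if $x\in F'$, $r=e^{-\tau}$ is small and $(x,r)$ is doubling, then
\begin{equation}\label{eq:doubl}
I_{d-1}(x,r)\le C\mu(B(x,r))\int_{\mathcal O_\tau\cap B(\lambda x,1)}\varphi_\tau(w)\,dw .
\end{equation}
Write $m=\mu(B(x,r))$. By doubling, $\rho_\tau$ is comparable to $m$ on $B(\lambda x,1)$. For $w$ in this ball, $\pi_{\tau,w}$ therefore dominates $c/m$ times the dilate of $\mu|_{B(x,r)}$. This gives $I_{d-1}(x,r)\le Cm\,\varphi_\tau(w)$. The truncation in $\varphi$ costs only a constant, because $I_{d-1}\leq m$.

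It remains to show that $\mathcal O_\tau$ fills half of $B(\lambda x,1)$. For $R\geq1$,
\[
\Prob\big(N_\tau\in B(\lambda x,1),\,T\notin F\big)\le\mu\big(B(x,(R+1)r)\setminus F\big)+\Prob\big(N_\tau\in B(\lambda x,1),\,|W_\tau|>R\big).
\]
For fixed $R$, the first term is $o(m)$ as $r\to0$. On the last event, the path $X$ covers a length at least $Rr$ inside $B(x,(R+1)r)$ after time $\tau$. That is,
\[
\int_0^\infty e^{-t}\,|u_{\tau+t}(N_{\tau+t})|\,\one\{|X_{\tau+t}-x|\le(R+1)r\}\,dt\ge R .
\]
Apply the inequalities of Markov and Jensen with exponent $q=A+1$, and recall that $u$ is a conditional expectation of $G$. The probability of this event is at most
\[
R^{-q}\,\E\big[|G|^q\mu\big(B(x,(R+1+|G|)r)\big)\big]\le Cm/R .
\]
Taking $R$ large and then $r$ small proves \eqref{eq:doubl}.

\emph{Step 2: all scales.} For $x\in F'$ and small $r$, let $j\geq0$ be the least maximizer of $2^{-jA}\mu(B(x,2^jr))$. Set $r_*=2^jr=e^{-\tau_*}$. Then $(x,r_*)$ is doubling. Since $2^{-jA}\ge c'r^d$ and $A>d$, we have $r_*\to0$ uniformly as $r\to0$.

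We have $I_{d-1}(x,r)\le4^jI_{d-1}(x,r_*)$, and the denominator in \eqref{eq:jones} is at least $2^{-js}\mu(B(x,r_*))$. By \eqref{eq:doubl}, the quotient in \eqref{eq:jones} is at most
\[
C2^{j(s+2)}\int_{\mathcal O_{\tau_*}}\varphi_{\tau_*}(w)\,\one\{|x-r_*w|<r_*\}\,dw .
\]
Fix $r$, $j$ and $w$, and consider the points $x\in B(r_*w,r_*)$ having this value of $j$. Each satisfies
\[
\mu(B(x,r))\le2^{-jA}\mu(B(x,r_*))\le C2^{-jA}\rho_{\tau_*}(w),
\]
and $C2^{jd}$ of these balls cover all such points. So the integral of the quotient over $F'$, with respect to $\mu$, is at most
\[
C\sum_{j\ge0}2^{-j}\,\E\big[\one_F(T)\,\varphi_{\tau-j\log2}(N_{\tau-j\log2})\big],\qquad r=e^{-\tau}.
\]
This is integrable in $\tau$ by Proposition \ref{pr:flat}, which proves (ii). \qed

\subsection{The critical dimension}
We use the following theorem of Azzam and Tolsa (2015). \emph{A finite measure in $\R^d$ is $k$-rectifiable if, at almost every point, its upper $k$-density is positive and finite and its coefficients satisfy $\int_0^1\beta_k(x,r)^2\,dr/r<\infty$.}

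Take $k=d-1$. At $\mu$-a.e.\ $x\in M$ the upper $k$-density of $\mu$ is positive and finite. With $s=k$, the denominator in \eqref{eq:jones} is then at most $C(x)r^k$. So $\mu|_{E\cap M}$ satisfies the hypotheses above and is rectifiable.

Conversely, Theorem \ref{th:diff}(ii) shows that $\nu_x$ has no atoms for $\mu$-a.e.\ $x$ in the rectifiable part of $M$. Its proof is independent of the present section. This proves (iii). \qed

\section{Differentiability: proofs of Theorems \ref{th:diff} and \ref{th:sob}}\label{sec:diff}

\subsection{A square integrable error}
When $\mu$ is a multiple of $\Ha^k$ on a $k$-plane, $\Sigma$ is a constant projection and $v=0$. We measure the deviation from this case by
\[
\kappa=|v|+|\nabla v|+|\nabla^2v|+|\nabla\Sigma|+|\Sigma-\Sigma^2|+\sigma_{k+1}^{1/2},\qquad \sigma_{d+1}:=0 .
\]
Let $\Pi_x$ be the orthogonal projection onto the tangent space of $M$ at $x$. For a compact set $K$, write $\Nb_\tau(R)=\{w:\dist(w,\lambda K)\le R\}$.

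\begin{lemma}\label{le:square}
Up to a $\mu$-null set, $M$ is a countable union of compact sets $K$ with the following properties. Each lies in a $k$-dimensional Lipschitz graph $\Gamma$, the functions $p$ and $1/p$ are bounded on $K$, and for every $R>0$:
\begin{enumerate}
\item[(a)] Uniformly for $x\in K$ and $|w|\le R$, as $\tau\to\infty$, we have $\dist(\lambda x+\Pi_xw,\lambda\Gamma)\to0$ and
\[
\lambda^k\rho_\tau(\lambda x+w)-p(x)\,\gamma_{d-k}(w-\Pi_xw)\to0 .
\]
The last convergence also holds for all derivatives in $w$.
\item[(b)] $\displaystyle\int_0^\infty\int_{\Nb_\tau(R)}\kappa_\tau^2\,\rho_\tau\,dw\,d\tau<\infty$.
\end{enumerate}
\end{lemma}

The proof is in the appendix and rests on a theorem of Tolsa (2015). The next lemma turns square summability into convergence. It is a standard almost orthogonality estimate. We use it with cutoffs, in the spirit of the Stein--Zygmund differentiability theorem (Stein, 1970, Chapter VIII).

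\begin{lemma}\label{le:orth}
Let $(g_j)_{j\ge0}$ be functions on $\R^d$ with $e^j\|g_j\|_2+e^{-j}\|\nabla^2g_j\|_2\le a_j$ and $\sum a_j^2<\infty$. Then $g=\sum g_j$ belongs to $W^{1,2}$, and $\sum\nabla g_j$ converges a.e.\ to $\nabla g$. Moreover,
\[
g^*:=\sup_n\Big|\sum_{j\le n}\nabla g_j\Big|\qquad\text{satisfies}\qquad\|g^*\|_2^2\le C\sum a_j^2 .
\]
\end{lemma}

\begin{proof}
For $i\le j$ we have $|\langle\nabla g_i,\nabla g_j\rangle|\le\|\Delta g_i\|_2\|g_j\|_2\le Ce^{i-j}a_ia_j$. So the series converges in $W^{1,2}$, and $\|\nabla g\|_2^2\le C\sum a_j^2$. Let $P_n$ be Gaussian convolution at scale $e^{-n}$. The difference
\[
\sum_{j\le n}\nabla g_j-P_n\nabla g=\sum_{j\le n}(\mathrm{Id}-P_n)\nabla g_j-\sum_{j>n}P_n\nabla g_j
\]
has $L^2$ norm at most $C\sum_je^{-|n-j|}a_j$, which is square summable in $n$. We conclude with the Hardy--Littlewood maximal theorem.
\end{proof}

\subsection{The flow after a large time}\label{sec:restart}
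Fix a set $K$ satisfying Lemma \ref{le:square}(a), a radius $R\ge10$, and $\eta=10^{-3}$. Choose $\tau_0$ so large that
\begin{equation}\label{eq:eta}
\kappa+|\Sigma-\Pi_x|+|b-\lambda x-\Pi_xw|\le\eta\quad\text{at }\lambda x+w,\qquad\text{for }\tau\ge\tau_0,\ x\in K,\ |w|\le4R .
\end{equation}
Put $\lambda_0=e^{\tau_0}$ and $\Psi_t=N_{\tau_0+t}\circ N_{\tau_0}^{-1}$ for $t\geq0$. Below, $b,\Sigma,v,\kappa,\rho$ and $\Nb$ are taken at time $\tau_0+t$, and functions are evaluated at $\Psi_t(w)$. Define
\[
J_t=e^{-t}\nabla\Psi_t,\qquad H_t=e^{-2t}\nabla^2\Psi_t,\qquad Y_t=e^{-t}b(\Psi_t),\qquad Q_t=\nabla Y_t=\Sigma J_t .
\]
By \eqref{eq:material},
\begin{equation}\label{eq:odes}
\partial_tJ=Q-J,\qquad\partial_tH=(\Sigma-2\,\mathrm{Id})H+\nabla\Sigma(J,J),\qquad\partial_tY=e^{-t}v,\qquad\partial_tQ=\nabla v\,J .
\end{equation}
Thus $J_t$ is a weighted average of the identity and of the earlier values of $Q$. It will suffice to control $Q$, which is the gradient of a slowly moving map.

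Given a compact set $\mathcal C$ of starting points, let
\[
\Gd_j=\{w\in\mathcal C:\ \Psi_t(w)\in\Nb(R)\text{ and }|J_t(w)|\le2\text{ for all }t\in[0,j]\}.
\]

\begin{lemma}\label{le:neigh}
If $w\in\Gd_j$ and $|w'-w|\le e^{-j}$, then for all $t\le j+1$,
\[
\Psi_t(w')\in\Nb(4R),\qquad|J_t(w')|\le4,\qquad|H_t(w')|\le20\eta .
\]
\end{lemma}

\begin{proof}
Let $t\le j$. As long as $|J|\le3$ on the ball $\overline B(w,e^{-j})$, the trajectories from this ball stay within distance $3$ of $\Psi_t(w)$, so \eqref{eq:eta} applies. Since $H_0=0$, \eqref{eq:odes} gives $|H|\le10\eta$. As $\nabla J=e^tH$, we get $|J(w')-J(w)|\le10\eta<1$. By continuity, $|J|\le3$ holds up to time $j$.

At time $j$, choose $x\in K$ with $|\Psi_j(w')-\lambda x|\le R+3$. By \eqref{eq:eta}, the quantity $f=|\Psi_t(w')-\lambda x|$ satisfies $f'\le f+\eta$ while $f\leq 4R$. It therefore stays below $4R$ for one more unit of time. On that interval $|J|\le3e^\eta\le4$, and the bound on $H$ follows as before.
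\end{proof}

Let $\chi_j$ be a smooth cutoff, equal to $1$ within distance $e^{-j}/2$ of $\Gd_j$ and to $0$ beyond distance $e^{-j}$, with $|\nabla^i\chi_j|\le Ce^{ij}$ for $i\le2$. Set
\[
g_j=\chi_j\,(Y_{j+1}-Y_j).
\]
Differentiating $\partial_tY=e^{-t}v(\Psi_t)$ twice and using Lemma \ref{le:neigh} gives
\[
e^j|g_j|+e^{-j}|\nabla^2g_j|\le C\,\one_{\operatorname{supp}\chi_j}\int_j^{j+1}\kappa\,dt .
\]
Lemma \ref{le:orth} therefore applies whenever the right side below is finite, and yields
\begin{equation}\label{eq:max}
\|g^*\|_2^2\le C\int_{\mathcal C+\overline B(0,1)}\int_0^\infty\kappa^2\,\one\{\Psi_t(w)\in\Nb(4R)\}\,dt\,dw .
\end{equation}
At every point within distance $e^{-j}/2$ of $\Gd_j$,
\begin{equation}\label{eq:telescope}
Q_{i+1}-Q_0=\sum_{l\le i}\nabla g_l\quad(i\le j),\qquad\quad|Q_t-Q_{\lfloor t\rfloor}|\le4\eta\quad(t\le j+1).
\end{equation}

\subsection{Convergence of the Jacobian matrix}

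\begin{proposition}\label{pr:core}
At a.e.\ $z\in T^{-1}(M)$, the map $T$ is approximately differentiable, $\nabla X_\tau(z)\to\nabla T(z)$, and this matrix has rank $k$. Moreover, $W_\tau(z)$ is bounded as $\tau\to\infty$, and $\Pi_{T(z)}W_\tau(z)\to0$.
\end{proposition}

\begin{proof}
Fix $K$ and $\Gamma$ from Lemma \ref{le:square}. We take $R$ large depending on $K$, and then $\tau_0$ large depending on $K$ and $R$. Let $\mathcal C=\Nb_{\tau_0}(R/4)$. Probabilities refer to $w\sim\rho_{\tau_0}$, for which $\Psi_t(w)\sim\rho_{\tau_0+t}$. Define the shell
\[
\mathcal S_\tau=\{w:\ 3R/4\le\dist(w,\lambda K)\le R,\ \dist(w,\lambda\Gamma)\le R/2\}.
\]

\emph{Step 1: three likely events.} Fix a small constant $\eta_0=\eta_0(d)>0$. We claim that, outside a set whose probability tends to $0$ as $\tau_0\to\infty$, the points $w\in\mathcal C$ satisfy:
\begin{enumerate}
\item[(E1)] $g^*(w)\le1/10$;
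\item[(E2)] $\int_0^\infty\kappa^2\,\one\{\Psi_t(w)\in\Nb(4R)\}\,dt\le\eta_0$;
\item[(E3)] the trajectory spends a total time less than $1/5$ in the shell.
\end{enumerate}
Let $\Delta=\int_{\tau_0}^\infty\int_{\Nb_\tau(4R)}\kappa^2\rho$, which tends to $0$ by Lemma \ref{le:square}(b). Markov's inequality gives (E2). On $\mathcal C+\overline B(0,1)$, the density $\rho_{\tau_0}$ is comparable to $\lambda_0^{-k}$, with constants depending only on $K$ and $R$. So \eqref{eq:max} shows that (E1) fails with probability at most $C\Delta$.

For (E3), let $w\in\mathcal S_\tau$. The points $y\in\Gamma$ with $|w-\lambda y|\le R/2+1$ have $\Ha^k$ measure at least $c\lambda^{-k}\ge c'\rho_\tau(w)$. They all satisfy $1\le\lambda\dist(y,K)\le2R$. Fubini's theorem gives
\[
\int_{\tau_0}^\infty\int_{\mathcal S_\tau}\rho_\tau\le C\int_{\tau_0}^\infty\Ha^k\{y\in\Gamma:1\le\lambda\dist(y,K)\le2R\}\,d\tau\le C\,\Ha^k\{y\in\Gamma:0<\dist(y,K)\le2R/\lambda_0\}.
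\]
This tends to $0$ because $K$ is compact.

\emph{Step 2: if $w\in\mathcal C$ satisfies (E1)--(E3), then $w\in\Gd_j$ for all $j$.} Clearly $w\in\Gd_0$. Assume $w\in\Gd_j$, and let $t\le j+1$. By Lemma \ref{le:neigh} the trajectory lies in $\Nb(4R)$. By \eqref{eq:telescope} and (E1),
\begin{equation}\label{eq:Qclose}
|Q_t-Q_0|\le1/5 .
\end{equation}
Since $|Q_0|\le1+\eta$, the first equation in \eqref{eq:odes} gives $|J_t|\le2$. It remains to show that the trajectory stays in $\Nb(R)$.

We first bound the expansion in the normal directions. Let $\Pi$ be the spectral projection of $\Sigma$ onto its $k$ eigenvalues near $1$. By \eqref{eq:material}, $|D\Pi|\le C\kappa$. Take a unit vector $n_0$ in the kernel of $\Pi$ at $t=0$, and put $n=(\nabla\Psi_t)^{-\top}n_0$. Then $\partial_tn=-\Sigma n$, so $|n|\le1$ and
\[
\partial_t|\Pi n|\le-\tfrac12|\Pi n|+C\kappa,\qquad\partial_t|n|^2\ge-4|\Pi n|^2-2\kappa^2 .
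\]
The first inequality gives $\int|\Pi n|^2\le C\int\kappa^2$. The second then gives $|n|\ge1/2$, if $\eta_0$ is small enough. Thus $\nabla\Psi_t$ has $d-k$ singular values at most $2$. The others are at most $2e^t$, so $\det\nabla\Psi_t\le2^de^{kt}$.

Conservation of mass and Lemma \ref{le:square}(a) now give
\[
\lambda^k\rho(\Psi_t(w))\ge2^{-d}\lambda_0^k\rho_{\tau_0}(w)\ge c_K\,e^{-R^2/32}.
\]
Let $x\in K$ be such that $\lambda x$ is a nearest point of $\lambda K$ to $\Psi_t(w)$. By Lemma \ref{le:square}(a) again, the normal component of $\Psi_t(w)-\lambda x$ has squared norm at most $R^2/16+C_K$. For $R$ large this implies $\dist(\Psi_t(w),\lambda\Gamma)\le R/2$.

Consequently the trajectory can leave $\Nb(R)$ only by crossing the shell. By \eqref{eq:eta}, its distance to $\lambda K$ grows at rate at most $R+1$ there. A crossing would thus take longer than $1/5$, contradicting (E3). Hence $w\in\Gd_{j+1}$.

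\emph{Step 3: conclusion.} Along the trajectories of Step 2, $u$ is bounded and $\kappa\to0$. So $Y_t$ converges to $\lambda_0T\circ N_{\tau_0}^{-1}$. By construction, this limit equals $b_{\tau_0}+g$ at almost all of their starting points, and $g\in W^{1,2}$. The limit is therefore approximately differentiable almost everywhere on this set, with derivative
\[
\Sigma_{\tau_0}+\nabla g=\lim_{t\to\infty}Q_t=\lim_{t\to\infty}J_t .
\]
The first equality is Lemma \ref{le:orth}, and the second follows from \eqref{eq:odes}. Composing with $N_{\tau_0}$ gives $\nabla X_\tau\to\nabla T$. The rank is at least $k$ by \eqref{eq:Qclose}. It is at most $k$ because $Q=\Sigma J$ and $\sigma_{k+1}\to0$.

Integrating $\partial_tY=e^{-t}v$ up to infinity gives $b-\lambda T\to0$. Hence $W_\tau=u+o(1)$ is bounded. If $x=T(z)\in K$, Lemma \ref{le:square}(a) gives $b-\lambda x=\Pi_xW_\tau+o(1)$, so $\Pi_xW_\tau\to0$.

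Finally, Lemma \ref{le:basic}(b) gives $\Prob(T\in K,\ N_{\tau_0}\notin\mathcal C)\le16d/R^2$. Letting $\tau_0\to\infty$ and then $R\to\infty$, we obtain the conclusions at a.e.\ $z\in T^{-1}(K)$.
\end{proof}

\subsection{The law of the noise given the sample}

\begin{proof}[Proof of Theorem \ref{th:diff}]
Since $\Phi_t=tX_\tau$, part (i) is contained in Proposition \ref{pr:core}.

Let $Z\subset T^{-1}(M)$ be a Borel set of full measure on which that proposition holds, and which is a countable union of sets where $T$ agrees with a $C^1$ map with derivative $\nabla T$. Apply the coarea formula (Federer, 1969, 3.2.22) to $T:Z\to M$. For $\mu$-a.e.\ $x\in M$, the set $Z_x=Z\cap T^{-1}(x)$ is $(d-k)$-rectifiable, its tangent space is $\ker\nabla T$ almost everywhere, and $\nu_x$ has the density stated in (ii). When $k=d$, part (i) and Lemma \ref{le:basic} give the Jacobian equation directly, because $\lambda^d\rho_\tau(N_\tau)\to p(T)$.

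For (iii), fix such an $x$, lying in one of the sets $K$. On $Z_x$, the maps $W_\tau$ are pointwise bounded, and the distances $|W_\tau(z)-W_\tau(z')|$ increase to finite limits. So all inner products of differences converge. Choose finitely many points of $Z_x$ that are affinely independent for the limiting inner products, and maximal with this property. Convergence of $W_\tau$ at these points forces convergence on all of $Z_x$. Hence every sequence of times tending to infinity has a subsequence along which $W_\tau$ converges pointwise to a map $\xi$. This map takes its values in the normal space, and for all $\tau$,
\begin{equation}\label{eq:expand}
|\xi(z)-\xi(z')|\ge|W_\tau(z)-W_\tau(z')|\ge|z-z'| .
\end{equation}

Let $j_\tau(z)$ be the Jacobian of $\nabla N_\tau(z)$ restricted to $\ker\nabla T(z)$. It increases to a limit $j_\infty(z)$, by Lemma \ref{le:basic}(a). The area formula and \eqref{eq:expand} give, for every Borel set $B\subset Z_x$,
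\begin{equation}\label{eq:area}
\int_Bj_\infty\,d\Ha^{d-k}=\lim_{\tau\to\infty}\Ha^{d-k}(W_\tau(B))\le\Ha^{d-k}(\xi(B)).
\end{equation}
A determinant is at most the product of the Jacobians on a subspace and on its orthogonal complement. Therefore
\[
\gamma_d(z)=\rho_\tau(N_\tau)\det\nabla N_\tau\le\lambda^k\rho_\tau(N_\tau)\;j_\tau\;\Jac_k\big(\nabla X_\tau|_{(\ker\nabla T)^\perp}\big).
\]
Passing to the limit along the subsequence, we get
\[
\frac{\gamma_d(z)}{p(x)\Jac_k\nabla T(z)}\le\gamma_{d-k}(\xi(z))\,j_\infty(z).
\]
Together with (ii) and \eqref{eq:area}, this shows that $\xi_\#\nu_x\le\gamma_{d-k}$ as measures on the normal space. Both have mass one, so they are equal.

The limit law does not depend on the subsequence, and $W_\tau=(\Phi_t-tx)/\sqrt{1-t^2}$ on $Z_x$. This proves the convergence in (iii). By \eqref{eq:expand}, $\xi^{-1}$ is $1$-Lipschitz. Its Kirszbraun extension pushes $\gamma_{d-k}$ onto $\nu_x$.
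\end{proof}

\subsection{Continuous densities}

\begin{proof}[Proof of Theorem \ref{th:sob}]
Let $p$ be the density. Fix closed balls $B\subset\operatorname{int}K$ and $K\subset\Omega$. By continuity, Lemma \ref{le:square}(a) holds on $K$ with $k=d$ and $\Gamma=\R^d$. In particular $u\to0$ uniformly on $\lambda K$. So if $X_\tau(z)$ is close to $B$ at a large time $\tau$, it moves by only $o(e^{-\tau})$ afterwards.

\emph{Step 1: $T$ is a homeomorphism.} Let $U$ be the set of $z$ such that $X_\tau(z)$ converges to a point of $\Omega$. Then $\gamma_d(U)=\mu(\Omega)$. By the preceding remark, $U$ is open, the convergence is locally uniform on $U$, and $W_\tau\to0$ on $U$. By Lemma \ref{le:basic}(a), $T$ is therefore injective on $U$. The continuous maps $T\circ X_\tau^{-1}$ converge to the identity uniformly on $B$. By Brouwer's theorem, $T(U)$ contains the center of $B$, which is arbitrary in $\Omega$. Invariance of domain shows that $T:U\to\Omega$ is a homeomorphism.

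\emph{Step 2: a local estimate.} Fix $\varepsilon>0$. We use Section \ref{sec:restart} with $R=10$, with any sufficiently large starting time $\tau_0$, and with $\mathcal C=\overline B(w_0,1)$, where $\dist(w_0,\lambda_0B)\le2$. The trajectories from $B(w_0,3)$ remain in $\lambda K$. On this ball, the map $e^{-t}\Psi_t$ takes values in $B(w_0,4)$, and its Jacobian lies in $[1/2,2]$ by conservation of mass.

Let $\zeta$ be the signed measure $\lambda_0^d(\lambda_0\,\cdot)_\#\mu-p(w_0/\lambda_0)\,dw$, and let $\phi_r$ be the Gaussian kernel at scale $r$. The function $\kappa$ is bounded by a constant times the derivatives of $\lambda^d\rho$ of orders $1$ to $5$. So \eqref{eq:max} gives
\[
\|g^*\|_2^2\le C\sum_{i=1}^5\int_0^1\int_{B(w_0,4)}|r^i\nabla^i(\phi_r*\zeta)|^2\,dw\,\frac{dr}r .
\]
The part of $\zeta$ outside $B(w_0,L)$ contributes $o(1)$ as $L\to\infty$, uniformly. By Plancherel's theorem, the part inside contributes at most $C\|\zeta\|_{L^2(B(w_0,L))}^2$, which tends to $0$ as $\tau_0\to\infty$. Hence there is $\tau_1$ such that $\|g^*\|_2^2\le\varepsilon$ for all $\tau_0\ge\tau_1$ and all such $w_0$.

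\emph{Step 3: iteration.} Suppose $w\in\Gd_j\setminus\Gd_{j+1}$. By \eqref{eq:odes} and \eqref{eq:telescope}, $|Q_i-Q_0|(w)>4/5$ for some integer $i\le j+1$. By Lemma \ref{le:neigh}, $|\nabla Q_t|\le40\eta e^{t}$ on $B(w,e^{-j})$ for $t\leq j+1$. So $g^*>1/2$ on $B(w,e^{-j}/2)$. By Vitali's lemma, the set $\{w\in\mathcal C:\sup_t|J_t|>2\}$ is covered by balls
\[
D_l=B(w_l,e^{-j_l}/2),\qquad w_l\in\Gd_{j_l},\qquad\sum_le^{-dj_l}\le C\varepsilon .
\]
On $D_l$ we have $|J_t|\le4$ for $t\le j_l$. The set $\Psi_{j_l}(D_l)$ lies in a ball of radius $2$, and $\det\nabla\Psi_{j_l}\ge e^{dj_l}/2$ on $D_l$.

Let $f(L)$ be the supremum, over starting times $\tau_0\ge\tau_1$ and unit balls $\mathcal C$, of the Lebesgue measure of
\[
\{w\in\mathcal C:\ T(N_{\tau_0}^{-1}(w))\in B,\ \sup_t|J_t(w)|>L\}.
\]
Only balls as in Step 2 contribute. Restarting the flow at time $\tau_0+j_l$ on each $D_l$ gives $f(4L)\le C\varepsilon f(L)$ for $L\ge1$, with $C=C(d)$. Hence $f(4^m)\le C(C\varepsilon)^m$.

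Given $q$, choose $\varepsilon$ with $4^qC\varepsilon<1$. Then $\sup_{\tau\geq\tau_1}|\nabla X_\tau|$ belongs to $L^q$ on the compact set $U\cap T^{-1}(B)$. Since $X_\tau\to T$ locally uniformly, $T\in W^{1,q}_{loc}(U)$.

Finally, $\det\nabla X_\tau=\gamma_d/(\lambda^d\rho_\tau(N_\tau))$ is locally bounded above and below on $U$, uniformly for large $\tau$. So $|(\nabla X_\tau)^{-1}|\le C|\nabla X_\tau|^{d-1}$ locally. The maps $X_\tau^{-1}$ are therefore bounded in every $W^{1,q}_{loc}(\Omega)$, and they converge locally uniformly to $T^{-1}$.
\end{proof}

\section{Applications}\label{sec:app}

\subsection{Encoding and likelihoods in diffusion models}
To encode a data point $Y$, one adds a small amount of noise and runs the flow backward. This produces the code $Z_\tau=X_\tau^{-1}(Y+e^{-\tau}G)$.

\begin{corollary}\label{co:enc}
If $T$ is invertible, then $Z_\tau\to T^{-1}(Y)$ in probability as $\tau\to\infty$. If $\mu$ has a density $p$, this is always the case, and for $\mu$-a.e.\ $x$, with $z=T^{-1}(x)$,
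\[
\log p(x)=\log\gamma_d(z)-\lim_{t\to1}\int_0^t\operatorname{div}V(s,\Phi_s(z))\,ds .
\]
\end{corollary}

\begin{proof}
The code $Z_\tau$ has law $\gamma_d$, and $\|Y-T(Z_\tau)\|_{L^2}\le2\sqrt d\,e^{-\tau}$ by Lemma \ref{le:basic}(b). Both $Y$ and $T(Z_\tau)$ have law $\mu$. Lusin's theorem for $T^{-1}$ gives the convergence. The formula follows from Liouville's identity and Theorem \ref{th:diff}.
\end{proof}

\subsection{Functional inequalities for the noise}
For data on a rectifiable set of dimension $k<d$, the code is not determined by the sample. Theorem \ref{th:diff} shows that the undetermined part consists of exactly $d-k$ Gaussian coordinates. Transferring the Gaussian log-Sobolev inequality by the $1$-Lipschitz map of Theorem \ref{th:diff}(iii) gives the following bound, whose constant is independent of $d$, $M$ and $p$.

\begin{corollary}\label{co:lsi}
In the setting of Theorem \ref{th:diff}, for $\mu$-a.e.\ $x\in M$ and every $f\in C^1_c(\R^d)$,
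\[
\operatorname{Ent}_{\nu_x}(f^2)\le2\int|\nabla f|^2\,d\nu_x .
\]
\end{corollary}

The Cantor examples after Theorem \ref{th:inv} show that low dimension alone does not produce such free coordinates.

\section*{Future directions}
Theorem \ref{th:inv} does not decide invertibility for every measure. For non-doubling measures of dimension exactly $d-1$ and zero $(d-1)$-density, it gives only the necessary condition \eqref{eq:jones} for failure. We expect that $T$ is invertible whenever $\mu$ vanishes on $(d-1)$-rectifiable sets, but we have not proved this.

It would also be interesting to know whether $T\in W^{1,1}_{loc}$ for densities that are only bounded above and below, as is the case for the Brenier map.

\section*{References}
{\small
Ambrosio, L. (2004). Transport equation and Cauchy problem for BV vector fields. \emph{Invent. Math.} 158.

Azzam, J. and Tolsa, X. (2015). Characterization of $n$-rectifiability in terms of Jones' square function: Part II. \emph{Geom. Funct. Anal.} 25.

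Brenier, Y. (1991). Polar factorization and monotone rearrangement of vector-valued functions. \emph{Comm. Pure Appl. Math.} 44.

Burago, D. and Kleiner, B. (1998). Separated nets in Euclidean space and Jacobians of biLipschitz maps. \emph{Geom. Funct. Anal.} 8.

Caffarelli, L. (1990). Interior $W^{2,p}$ estimates for solutions of the Monge--Amp\`ere equation. \emph{Ann. of Math.} 131.

Chaintron, L.-P. and Picco, M. (2026). A Dacorogna--Moser construction of transport maps on $\R^d$ with application to geodesics on the space of couplings. arXiv:2607.23241.

Chewi, S., Eichinger, K. and Pooladian, A.-A. (2026). Near-Lipschitz stability of the Kim--Milman flow map. arXiv:2606.23383.

DiPerna, R. and Lions, P.-L. (1989). Ordinary differential equations, transport theory and Sobolev spaces. \emph{Invent. Math.} 98.

Fathi, M., Mikulincer, D. and Shenfeld, Y. (2024). Transportation onto log-Lipschitz perturbations. \emph{Calc. Var. PDE} 63.

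Federer, H. (1969). \emph{Geometric Measure Theory}. Springer.

Gigli, N. (2011). On the inverse implication of Brenier--McCann theorems and the structure of $(P_2(M),W_2)$. \emph{Methods Appl. Anal.} 18.

Guo, D., Shamai, S. and Verd\'u, S. (2005). Mutual information and minimum mean-square error in Gaussian channels. \emph{IEEE Trans. Inform. Theory} 51.

Kim, Y.-H. and Milman, E. (2012). A generalization of Caffarelli's contraction theorem via (reverse) heat flow. \emph{Math. Ann.} 354.

Mattila, P. (1995). \emph{Geometry of Sets and Measures in Euclidean Spaces}. Cambridge University Press.

McCann, R. (1995). Existence and uniqueness of monotone measure-preserving maps. \emph{Duke Math. J.} 80.

McCann, R. (1997). A convexity principle for interacting gases. \emph{Adv. Math.} 128.

Mikulincer, D. and Shenfeld, Y. (2023). On the Lipschitz properties of transportation along heat flows. \emph{GAFA Seminar Notes}.

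Song, Y., Sohl-Dickstein, J., Kingma, D., Kumar, A., Ermon, S. and Poole, B. (2021). Score-based generative modeling through stochastic differential equations. \emph{ICLR}.

Stein, E. (1970). \emph{Singular Integrals and Differentiability Properties of Functions}. Princeton University Press.

St\'ephanovitch, A. (2024). Smooth transport map via diffusion process. arXiv:2411.10235.

St\'ephanovitch, A. (2026). Lipschitz regularity in flow matching and diffusion models: sharp sampling rates and functional inequalities. arXiv:2604.06065.

Tolsa, X. (2015). Characterization of $n$-rectifiability in terms of Jones' square function: Part I. \emph{Calc. Var. PDE} 54.

Wan, Z., Wang, Q., Mishne, G. and Wang, Y. (2025). Elucidating flow matching ODE dynamics via data geometry and denoisers. \emph{ICML}.

Wu, Y. and Verd\'u, S. (2011). MMSE dimension. \emph{IEEE Trans. Inform. Theory} 57.
}

\appendix

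\section{Proof of Lemma \ref{le:square}}
We may assume $k<d$. If $k=d$, regard $\mu$ as a measure on $\R^{d+1}$. This multiplies $\rho$ by a Gaussian factor and leaves $\kappa$ unchanged, so the pointwise estimate \eqref{eq:pointwise} below carries over.

Call a measure \emph{flat} if it equals $\vartheta\,\Ha^k|_L$, with $\vartheta\ge0$ and $L$ an affine $k$-plane. Define
\[
d_{x,r}(\zeta,\zeta')=r^{-k-1}\sup_f\int f\,d(\zeta-\zeta'),\qquad\alpha(x,r)=\inf_{\zeta\text{ flat}}d_{x,r}(\mu,\zeta),
\]
where $f$ ranges over $1$-Lipschitz functions supported in $\overline B(x,r)$. Write $\beta=\beta_k$. We use the following theorem of Tolsa (2015). \emph{For a finite $k$-rectifiable measure, its coefficients satisfy, at almost every $x$,}
\begin{equation}\label{eq:tolsa}
\int_0^1\big(\alpha(x,r)^2+\beta(x,r)^2\big)\frac{dr}r<\infty .
\end{equation}

\emph{Step 1: \eqref{eq:tolsa} holds for $\mu$ at almost every point of $M$.} Let $K_0\subset M$ be compact and contained in a Lipschitz graph $\Gamma$. Decompose $\R^d\setminus K_0$ into Whitney cubes $Q$, with $\diam Q\le\dist(Q,K_0)$. On each $Q$, replace $\mu$ by the uniform measure of the same mass on a $k$-dimensional disc inside $Q$. The resulting measure $\mu'$ is finite and $k$-rectifiable. For $x\in K_0$, set
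\[
\epsilon(x,r)=r^{-k-1}\sum_{Q\cap B(x,r)\ne\emptyset}\mu(Q)\diam Q .
\]
The cubes in this sum have diameter at most $r$. Hence
\[
\alpha_\mu(x,r)\le\alpha_{\mu'}(x,r)+\epsilon(x,r),\qquad\beta_\mu(x,r)^2\le C\beta_{\mu'}(x,2r)^2+C\epsilon(x,r).
\]
Moreover,
\[
\int_{K_0}\int_0^\infty\epsilon(x,r)\,\frac{dr}r\,d\Ha^k(x)\le C\sum_Q\mu(Q)\diam Q\int_{\diam Q}^\infty\frac{dr}{r^2}\le C .
\]
Also $\epsilon(x,r)\le r^{-k}\mu(B(x,2r))$, which is bounded in $r$ for almost every $x$. So \eqref{eq:tolsa} for $\mu'$ implies it for $\mu$, almost everywhere on $K_0$.

\emph{Step 2: choice of $K$.} Let $\mu_{x,r}$ be $r^{-k}$ times the image of $\mu$ under $y\mapsto(y-x)/r$. At almost every $x\in K_0$, the graph $\Gamma$ is differentiable, and $\mu_{x,r}$ converges weakly to $p(x)\Ha^k$ on its tangent plane. By Egorov's theorem, we can exhaust $K_0$ by compact sets $K'$ on which:
\begin{itemize}
\item this differentiability and this convergence are uniform;
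\item $p$, $1/p$ and the integral in \eqref{eq:tolsa} are bounded;
\item $\mu(B(x,r))\le Cr^k$ for all $r>0$.
\end{itemize}
Since $\lambda^k\rho_\tau(\lambda x+\cdot)=\gamma_d*\mu_{x,1/\lambda}$, property (a) holds on $K'$. We then exhaust $K'$ by compact sets $K$ on which $\mu(K'\cap B(x,r))\ge cr^k$ for all small $r$, uniformly.

\emph{Step 3: a pointwise bound.} Let $x\in K'$ and $r\le r_0$, with $r_0$ small. Let $\zeta_r$ be an optimal flat measure for $\alpha(x,r)$. After rescaling, it is close to the tangent measure at $x$. For two flat measures with this property, $d_{x,r}$ is comparable to the distance between their rescaled planes plus the difference of their densities. This last quantity also bounds $d_{x,\Lambda r}$, uniformly in $\Lambda\ge1$. Comparing $\zeta_{2^ir}$ with $\zeta_{2^{i+1}r}$ and summing, we obtain
\[
d_{x,2^nr}(\mu,\zeta_r)\le C\sum_{i\le n}\alpha(x,2^ir)\qquad\text{when }2^nr\le r_0 .
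\]
Set
\[
\mathcal A(x,r)^2=r+\sum_{n\geq0,\ 2^nr\le r_0}2^{-n}\big(\alpha(x,2^nr)^2+\beta(x,2^nr)^2\big).
\]
Decompose the Gaussian kernel and its derivatives over dyadic annuli, and use the growth bound beyond radius $r_0$. This shows that $\gamma_d*\mu_{x,r}$ is within $C\mathcal A(x,r)$, in $C^5(B(0,R+1))$, of the Gaussian convolution of the rescaled measure $\zeta_r$. The quantities $v$, $\nabla v$, $\nabla^2v$, $\nabla\Sigma$ and $\Sigma-\Sigma^2$ are smooth functions of the derivatives of $\lambda^k\rho$ up to order $5$, and they vanish for flat measures. They are therefore bounded by $C\mathcal A(x,r)$.

The optimal planes for $\beta$ are compared in the same way. Since $\mu_{x,r}$ is close to the tangent measure, the rescaled planes at radii $r$ and $2r$ are within $C(\beta(x,r)+\beta(x,2r))$ of each other. Let $L$ be the rescaled plane at radius $r$. Summing over annuli gives
\[
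\int\dist(y,L)^2e^{-|y|}\,d\mu_{x,r}(y)\le C\mathcal A(x,r)^2 .
\]
This bounds the variance of $\pi_{\tau,w}$ in all directions normal to $L$, for $r=1/\lambda$ and $|w-\lambda x|\le R+1$. By the min-max principle it bounds $\sigma_{k+1}$. Altogether, for large $\tau$,
\begin{equation}\label{eq:pointwise}
\kappa_\tau(w)\le C\mathcal A(x,e^{-\tau})\qquad\text{for }x\in K',\ |w-\lambda x|\le R+1 .
\end{equation}

\emph{Step 4: integration.} If $w\in\Nb_\tau(R)$, the points $x\in K'$ with $|w-\lambda x|\le R+1$ have $\mu$-measure at least $c\lambda^{-k}\ge c'\rho_\tau(w)$. Average \eqref{eq:pointwise} over these points and integrate in $w$. For large $\tau$,
\[
\int_{\Nb_\tau(R)}\kappa_\tau^2\,\rho_\tau\,dw\le C\int_{K'}\mathcal A(x,e^{-\tau})^2\,d\mu(x).
\]
The right side is integrable in $\tau$, because \eqref{eq:tolsa} is bounded on $K'$. On bounded intervals of $\tau$ the left side is bounded, by continuity. This proves (b). \qed

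\end{document}
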